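\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cbar}{\overline{\mathbb{C}}}
\newcommand{\lam}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short solution of the equilibrium problem for rational Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delvaux and Duits attached to a rational Toeplitz symbol an explicit vector of
measures, and proved that it is the unique solution of a vector equilibrium
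problem. We give a short proof of their theorem under the same hypotheses. Each
measure is the Riesz measure of a subharmonic function, which differs from a
multiple of $\log(1+|\lam|^2)$ by a continuous function on the Riemann sphere.
Positivity, total mass, finiteness of the energy and the variational conditions
all follow from this one fact.
\end{abstract}

\section{Introduction}

Let $T_n(f)=(f_{i-j})_{i,j=1}^n$ be the \emph{Toeplitz matrix} formed from the
Fourier coefficients $f_k$ of a function $f$ on the unit circle. We take the
\emph{symbol} $f$ to be rational and write it in lowest terms as
\[
f(z)=\frac{A(z)}{B_1(z)B_2(z)},
\]
with the zeros of $B_1$ in $|z|<1$ and those of $B_2$ in $|z|>1$. Put
$q=\deg B_1$ and $p=\max(\deg A,\deg(B_1B_2))-q$. The standing hypotheses, taken
from \cite{DD}, are $p,q\geq1$ and
\begin{equation}\label{gcd}
\gcd\{k\mid f_k\neq0\}=1.
\end{equation}

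As a map of the sphere $\Cbar=\C\cup\{\infty\}$, the symbol has degree $p+q$.
For $\lam\in\Cbar$ we list the solutions of $f(z)=\lam$, with multiplicity, so
that
\[
0\leq|z_1(\lam)|\leq\dots\leq|z_{p+q}(\lam)|\leq\infty.
\]
For finite $\lam$ these are the roots of $A_\lam=A-\lam B_1B_2$, completed by
$\infty$ when the degree drops. By continuity of the roots, each
$|z_j|:\Cbar\to[0,\infty]$ is continuous. Hence the sets
\[
\Gamma_k=\{\lam\in\C\mid |z_{q+k}(\lam)|=|z_{q+k+1}(\lam)|\},
\qquad k=-q+1,\dots,p-1,
\]
are closed, and so is their union $\Gamma$. Apart from countably many points,
$\Gamma$ consists of analytic arcs (Lemma~\ref{lemma:arcs}). Orient the arcs, and
let the subscripts $+$ and $-$ denote boundary values from the left and from the
right. The formula
\begin{equation}\label{def:mu}
d\mu_k(\lam)=\frac1{2\pi\ii}\sum_{j=1}^{q+k}
\left(\frac{z_{j+}'(\lam)}{z_{j+}(\lam)}-\frac{z_{j-}'(\lam)}{z_{j-}(\lam)}\right)d\lam,
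\qquad\lam\in\Gamma_k,
\end{equation}
then prescribes a density along the arcs, and the remaining points get no mass.
The formula does not make it evident that $\mu_k$ is positive or finite.
\smallskip

These objects come from the eigenvalues of $T_n(f)$. For banded matrices,
Schmidt and Spitzer \cite{SS} identified $\Gamma_0$ as the limit of the spectra,
and Hirschman \cite{Hi} found the limiting distribution, which is $\mu_0$. Day
\cite{Day1,Day2} treated rational symbols, where up to two point masses can
appear as well. Duits and Kuijlaars \cite{DK} introduced the whole family
\eqref{def:mu} in the banded case and showed that it solves a vector equilibrium
problem. Delvaux and Duits \cite{DD} proved this for rational symbols, and Delvaux
\cite{De} extended it to algebraic curves. Hardy and Kuijlaars \cite{HK} obtained
existence and uniqueness of the minimizer for a wide class of such problems.
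Their theorem does not identify the minimizer.

The aim of this paper is a simpler proof of the main theorem of \cite{DD}. The
proofs in \cite{DK,DD} start from the density \eqref{def:mu}. They obtain its
integrability from expansions of $z_j'/z_j$ at the singular points, its sign from
the way the sheets of a Riemann surface are glued, and its mass and Cauchy
transform from two contour deformations. For minimality, \cite{DD} uses a
weighted rewriting of the energy, a lower bound by balayage, and Simeonov's
theorem \cite{Si} on measures with unbounded support.

We start from the potential instead, and none of these steps is needed. The
candidate for the potential is subharmonic for an obvious reason, and one estimate
controls it on the whole sphere. The density enters only at the end, in a local
computation at regular points.\smallskip

The tools are classical. Obtaining $\mu_0$ as a Laplacian through Green's formula
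goes back to Hirschman \cite{Hi}; see also \cite[Chapter~11]{BG}. Maxima of
harmonic functions and their Riesz measures are studied in general in \cite{BB}.
In \cite{ALM} they serve to solve one particular equilibrium problem for two
measures. The use of the chordal metric to treat $\infty$ like any other point is
borrowed from \cite{HK}. The last step, expanding the energy about a solution of
the variational equations, is the usual one, cf.\ \cite{DK}. Our contribution is
to combine these tools so that the whole theorem follows from the estimate in
Lemma~\ref{lemma:u}.

\section{Statement of results}

\subsection{Auxiliary definitions}

\begin{definition}
Let $\lam_1=f(0)$ and $\lam_2=f(\infty)$, and let $k_1,k_2\in\{1,\dots,p+q\}$ be
the multiplicities with which $f$ takes these values at $0$ and at $\infty$. For
$k=-q,\dots,p$ put
\[
m_{1,k}=\max\Big(1-\frac{q+k}{k_1},0\Big),\qquad
m_{2,k}=\max\Big(1-\frac{p-k}{k_2},0\Big),\qquad
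m_k=1-m_{1,k}-m_{2,k}.
\]
\end{definition}

These are the quantities that \cite{DD} defines through the coefficients of
$A_\lam$. The points $\lam_1,\lam_2$ may be infinite and may coincide. Note that
$m_{-q}=m_p=0$. We also set
\[
\rho(\lam)=\tfrac12\log(1+|\lam|^2),\qquad
L_s(\lam)=\begin{cases}\log|\lam-\lam_s|&\text{if }\lam_s\neq\infty,\\
0&\text{if }\lam_s=\infty,\end{cases}\qquad s=1,2,
\]
and write $\chi_P=1$ if the statement $P$ holds and $\chi_P=0$ if not.

\subsection{The equilibrium problem}

For finite positive measures $\alpha,\beta$ on $\C$ that integrate $\rho$, the
\emph{logarithmic potential}, \emph{mutual energy} and \emph{energy} are
\[
U^\alpha(\lam)=\int\log\frac1{|\lam-x|}\,d\alpha(x),\qquad
I(\alpha,\beta)=\int U^\alpha\,d\beta,\qquad I(\alpha)=I(\alpha,\alpha).
\]
They take values in $(-\infty,\infty]$, because
\begin{equation}\label{kernel}
\log|\lam-x|\leq\rho(\lam)+\rho(x).
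\end{equation}

\begin{definition}
A vector $\vec\nu=(\nu_{-q+1},\dots,\nu_{p-1})$ is \emph{admissible} if each
$\nu_k$ is a positive measure on $\Gamma_k$ of mass $m_k$, with
$\int\rho\,d\nu_k<\infty$ and $I(\nu_k)<\infty$. Its \emph{energy} is
\begin{equation}\label{def:J}
J(\vec\nu)=\sum_{k=-q+1}^{p-1}I(\nu_k)-\sum_{k=-q+1}^{p-2}I(\nu_k,\nu_{k+1})
+\sum_{k=-q+1}^{p-1}\int V_k\,d\nu_k,
\end{equation}
where the external fields are
\[
V_k=\frac{\chi_{k=-q+k_1}}{k_1}L_1+\frac{\chi_{k=p-k_2}}{k_2}L_2.
\]
\end{definition}

We have $\lam_1\notin\Gamma_{-q+k_1}$ when $k_1<p+q$, since
$z_{k_1}(\lam_1)=0\neq z_{k_1+1}(\lam_1)$. Likewise $\lam_2\notin\Gamma_{p-k_2}$
when $k_2<p+q$. So $V_k=O(1+\rho)$ on $\Gamma_k$, and the integrals of $V_k$ in
\eqref{def:J} converge. The theorem to be proved is the following.

\begin{theorem}[Delvaux and Duits \cite{DD}]\label{theorem:main}
Let $\vec\mu=(\mu_{-q+1},\dots,\mu_{p-1})$ be given by \eqref{def:mu}, and put
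$\mu_{-q}=\mu_p=0$.
\begin{itemize}
\item[(a)] $\vec\mu$ is admissible.
\item[(b)] There are constants $l_k\in\R$, $k=-q+1,\dots,p-1$, with
\[
2U^{\mu_k}-U^{\mu_{k+1}}-U^{\mu_{k-1}}+V_k=l_k
\qquad\text{on }\Gamma_k\setminus\{\lam_1,\lam_2\}.
\]
\item[(c)] $J(\vec\nu)>J(\vec\mu)$ for every admissible $\vec\nu\neq\vec\mu$.
\end{itemize}
\end{theorem}

\subsection{The measures $\mu_k$ as Riesz measures}

For $k=-q,\dots,p$ and $\lam\in\C\setminus\{\lam_1,\lam_2\}$ define
\begin{equation}\label{def:u}
u_k(\lam)=-\sum_{j=1}^{q+k}g_j(\lam),\qquad\text{where}\quad
g_j=\log|z_j|-\frac{\chi_{j\leq k_1}}{k_1}L_1+\frac{\chi_{j>p+q-k_2}}{k_2}L_2.
\end{equation}
Counting the terms gives
\begin{equation}\label{u:alt}
u_k=-\log|z_1\cdots z_{q+k}|+(1-m_{1,k})L_1-m_{2,k}L_2.
\end{equation}
In \cite{DD} this expression is the outcome of the contour integrations. Here it
is the starting point.

\begin{proposition}\label{prop:riesz}
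For $k=-q,\dots,p$, the function $u_k$ extends to a continuous subharmonic
function on $\C$, and $\mu_k=\frac1{2\pi}\Delta u_k$. The measure $\mu_k$ is
positive, has mass $m_k$, integrates $\rho$ and has finite energy. Moreover,
$u_k+U^{\mu_k}$ is constant.
\end{proposition}

Together with Day's determinant formula, the proposition also gives the known
link with the eigenvalues \cite{Day2,DD}.

\begin{corollary}\label{cor:eig}
The normalized eigenvalue counting measures of $T_n(f)$ converge weakly to
$\mu_0+\chi_{\lam_1\neq\infty}m_{1,0}\delta_{\lam_1}
+\chi_{\lam_2\neq\infty}m_{2,0}\delta_{\lam_2}$.
\end{corollary}

We do not revisit the separate results of \cite{DD} on generalized eigenvalues.

\subsection{Organization of the rest of the paper}

Proposition~\ref{prop:riesz} and Theorem~\ref{theorem:main} are proved in
Section~\ref{section:proof}, which uses no result about Toeplitz matrices.
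Section~\ref{section:eig} derives Corollary~\ref{cor:eig}, and
Section~\ref{section:example} works out an example.

\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

We use the following textbook facts, see \cite{Ra,ST}. A continuous function that
is subharmonic off a finite set is subharmonic. The \emph{Riesz measure}
$\mu=\frac1{2\pi}\Delta u$ of a subharmonic function $u$ on $\C$ is positive and
locally finite, and it determines $u$ up to a harmonic function (Weyl's lemma).
The mean $M(R)$ of $u$ over $|\lam|=R$ satisfies Jensen's formula
$M(R)-M(1)=\int_1^R\mu(\{|x|\leq t\})\,dt/t$.

\subsection{Proof of Theorem \ref{theorem:main}(a)--(b)}

Let $E$ be the finite set consisting of $\lam_1$, $\lam_2$ and the critical values
of $f$. On a disk in $\C\setminus E$, the solutions of $f(z)=\lam$ are given by
distinct, zero-free holomorphic functions $\zeta_1,\dots,\zeta_{p+q}$, which we
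call the \emph{branches}.

\begin{lemma}\label{lemma:u}
The function $u_k-m_k\rho$ extends continuously to $\Cbar$, and so is bounded.
The extended $u_k$ is subharmonic on $\C$. For $-q<k<p$ it is harmonic off
$\Gamma_k\cup E$.
\end{lemma}

\begin{proof}
Put $d_s=L_s-\rho$. Up to an additive constant this is the logarithm of the
chordal distance to $\lam_s$, whether $\lam_s$ is finite or not. By
\eqref{def:u} and \eqref{u:alt},
\[
u_k-m_k\rho=-\sum_{j=1}^{q+k}
\Big(\log|z_j|-\frac{\chi_{j\leq k_1}}{k_1}d_1+\frac{\chi_{j>p+q-k_2}}{k_2}d_2\Big).
\]
Consider the $j$th bracket on $\Cbar$. Its second term is singular exactly where
$z_j=0$, namely at $\lam_1$ if $j\leq k_1$. Its third term is singular exactly
where $z_j=\infty$. By the definition of $k_1$ and $k_2$, the limits
\[
\lim_{z\to0}\Big(\log|z|-\frac{d_1(f(z))}{k_1}\Big),\qquad
\lim_{z\to\infty}\Big(\log|z|+\frac{d_2(f(z))}{k_2}\Big)
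\]
exist and are finite. Since $f(z_j(\lam))=\lam$, the singularities cancel, and
each bracket extends continuously to $\Cbar$.

On a disk in $\C\setminus E$, the functions $L_1,L_2$ are harmonic, and
\[
-\log|z_1\cdots z_{q+k}|=\max_{|S|=q+k}\Big(-\sum_{a\in S}\log|\zeta_a|\Big),
\]
where $S$ runs over subsets of $\{1,\dots,p+q\}$. A maximum of finitely many
harmonic functions is subharmonic. So $u_k$ is subharmonic off $E$, and hence on
$\C$. Off $\Gamma_k$ the maximizing set $S$ is unique and therefore locally
constant, which gives the last claim.
\end{proof}

The next lemma is a form of the Riesz representation theorem.

\begin{lemma}\label{lemma:riesz}
Let $u$ be subharmonic on $\C$, with $u-m\rho$ bounded for some $m\in\R$. Then its
Riesz measure $\mu$ has mass $m$ and integrates $\rho$, and $u+U^\mu$ is constant.
In particular, $\mu$ has finite energy and no atoms.
\end{lemma}

\begin{proof}
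By Jensen's formula and Fubini's theorem, for $R>1$,
\[
\int\big(\log R-\min(\log R,\log^+|x|)\big)\,d\mu(x)=M(R)-M(1)=m\log R+O(1).
\]
Divide by $\log R$ and let $R\to\infty$. The integrand increases to $1$, so
$\mu(\C)=m$. The same identity now says that
$\int\min(\log R,\log^+|x|)\,d\mu(x)$ is bounded in $R$. Thus
$\int\rho\,d\mu<\infty$.

The subharmonic functions $u$ and $-U^\mu$ have the same Riesz measure, so
$u+U^\mu$ is harmonic on $\C$. By \eqref{kernel} it is at least
$u-m\rho-\int\rho\,d\mu$. It is therefore bounded below, and constant by
Liouville's theorem. Hence $U^\mu=O(1+\rho)$, which gives $I(\mu)<\infty$ and
excludes atoms.
\end{proof}

It remains to recognize the Riesz measure of $u_k$. Since it has no atoms, any
countable set can be ignored. Call a point of $\Gamma\setminus E$ \emph{regular}
if it has a neighborhood that meets $\Gamma$ in a single analytic arc. The
following argument is standard, cf.\ \cite{SS,BG}.

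\begin{lemma}\label{lemma:arcs}
All but countably many points of $\Gamma$ are regular. In particular, $\Gamma$
has zero area.
\end{lemma}

\begin{proof}
Cover $\C\setminus E$ by countably many disks $D\subset\C\setminus E$. In each of
them, $\Gamma$ is the union of the sets $\{|\zeta_a/\zeta_b|=1\}$ with $a\neq b$.
Suppose that $\zeta_a/\zeta_b$ is a constant $\omega$ of modulus one. Then
$f(\omega z)=f(z)$ on the open set $\zeta_b(D)$, and so everywhere. This gives
$\omega^nf_n=f_n$ for all $n$, so $\omega=1$ by \eqref{gcd}, although the branches
are distinct.

So each of these sets is empty, or is an analytic curve away from the isolated
zeros of $(\zeta_a/\zeta_b)'$. Two analytic curves through a point either coincide
near it or have it as an isolated point of their intersection. Discard the zeros
and the isolated intersection points, which are countable in number. All other
points of $\Gamma\cap D$ are regular.
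\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:riesz}]
By Lemmas~\ref{lemma:u} and \ref{lemma:riesz}, we only have to show that
$\frac1{2\pi}\Delta u_k=\mu_k$. For $k=-q$ and $k=p$ both sides vanish, as
$m_k=0$. For the other $k$, the three lemmas show that $\Delta u_k$ is carried by
the regular points that lie in $\Gamma_k$.

Near such a point, $\Gamma$ is an arc with unit tangent $\tau$, and on each side of
it the order of the $|\zeta_a|$ is fixed. So on the $\pm$-side,
$z_1\cdots z_{q+k}$ equals a fixed product $w_\pm$ of branches. Accordingly $u_k$
equals a function $u_\pm$ that is harmonic across the arc, and $u_+-u_-=-\re F$
with $F=\log(w_+/w_-)$. Since $u_k$ is continuous, $\re F=0$ along the arc, so
$\ii\tau F'$ is real there. By Green's formula, $\Delta u_k$ is arclength times the
jump of the derivative in the normal direction $\ii\tau$. That is,
\[
\frac1{2\pi}\Delta u_k=-\frac1{2\pi}\re(\ii\tau F')\,|d\lam|
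=\frac{F'\,d\lam}{2\pi\ii}
=\frac1{2\pi\ii}\Big(\frac{w_+'}{w_+}-\frac{w_-'}{w_-}\Big)d\lam,
\]
which is \eqref{def:mu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}(a)--(b)]
Part (a) is contained in Proposition~\ref{prop:riesz}. By \eqref{def:u},
\[
2u_k-u_{k+1}-u_{k-1}=g_{q+k+1}-g_{q+k}
=\log\Big|\frac{z_{q+k+1}}{z_{q+k}}\Big|+V_k
\qquad\text{on }\C\setminus\{\lam_1,\lam_2\}.
\]
The logarithm vanishes on $\Gamma_k$, and each $u_j$ equals $-U^{\mu_j}$ up to a
constant. This is (b).
\end{proof}

\subsection{Proof of Theorem \ref{theorem:main}(c)}

If $\alpha,\beta$ are compactly supported positive measures of finite energy and
of the same mass $m$, then \cite[Lemma~I.1.8]{ST}
\begin{equation}\label{posdef}
2I(\alpha,\beta)\leq I(\alpha)+I(\beta),\qquad
\text{with equality only if }\alpha=\beta.
\end{equation}
For measures on $\Gamma$ that integrate $\rho$, compactness can be dropped. Indeed,
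choose $x_0\in\C\setminus\Gamma$ and push both measures forward by
$\phi(x)=1/(x-x_0)$, which is injective and bounded on $\Gamma$. Since
$|\phi(x)-\phi(y)|=|x-y|/(|x-x_0||y-x_0|)$, this adds the same finite number
$2m\int\log|x-x_0|\,d(\alpha+\beta)(x)$ to both sides of \eqref{posdef}.

In particular, after rescaling, any two measures on $\Gamma$ that integrate $\rho$
and have finite energy also have finite mutual energy. So $I$ is a symmetric
bilinear form on their real linear span. By \eqref{posdef}, $I(\sigma)>0$ for every
$\sigma\neq0$ of total mass zero in this span.

\begin{proof}[Proof of Theorem \ref{theorem:main}(c)]
Let $\vec\nu$ be admissible. Put $\sigma_k=\nu_k-\mu_k$ and
$\sigma_{-q}=\sigma_p=0$. Expanding \eqref{def:J} gives
\[
J(\vec\nu)-J(\vec\mu)=
\sum_{k=-q+1}^{p-1}\int\big(2U^{\mu_k}-U^{\mu_{k+1}}-U^{\mu_{k-1}}+V_k\big)\,d\sigma_k
+\frac12\sum_{k=-q}^{p-1}I(\sigma_{k+1}-\sigma_k).
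\]
Each $\sigma_k$ lives on $\Gamma_k$ and has mass zero. It has no atoms, since
$\nu_k$ and $\mu_k$ have finite energy. So the first sum vanishes by (b). The
second sum is positive unless $\sigma_{k+1}=\sigma_k$ for all $k$. As
$\sigma_{-q}=0$, that happens only for $\vec\nu=\vec\mu$.
\end{proof}

\section{Proof of Corollary \ref{cor:eig}}\label{section:eig}

This is the classical argument of \cite{Hi,Day2}. By Day's formula \cite{Day1,BS},
for $\lam\in\C\setminus E$ and large $n$,
\[
\det(T_n(f)-\lam I)=\sum_{|S|=q}C_S(\lam)
\bigg(\frac{\kappa A_\lam(0)}{\prod_{j\in S}z_j(\lam)}\bigg)^{n},
\]
where $\kappa\neq0$ is a constant, and the $C_S(\lam)$ are non-zero and independent
of $n$. Off $\Gamma_0$ the term $S=\{1,\dots,q\}$ dominates. Also,
$\log|A_\lam(0)|-L_1(\lam)$ is constant. By \eqref{u:alt}, the normalized
eigenvalue counting measures $\eta_n$ therefore satisfy
\[
-U^{\eta_n}\to u_0+m_{1,0}L_1+m_{2,0}L_2+\text{const}
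\qquad\text{almost everywhere.}
\]
All $\eta_n$ are supported in the disk $|\lam|\leq\max_{|z|=1}|f(z)|$. So along any
weakly convergent subsequence, their potentials converge in $L^1_{\mathrm{loc}}$
to the potential of the limit. Taking Laplacians and using
Proposition~\ref{prop:riesz}, we see that every such limit is the stated
measure.\qed

\section{Example}\label{section:example}

Take the symbol $f(z)=1/((2z-1)(z-2))$ from \cite{DD}. Here $p=q=1$,
$\lam_1=1/2$, $k_1=1$, $\lam_2=0$, $k_2=2$ and $m_0=1/2$. The solutions of
$f(z)=\lam$ are $(5\pm\sqrt{9+8/\lam})/4$, with product $(\lam-1/2)/\lam$. Hence
$\Gamma_0=[-8/9,0]$, and \eqref{u:alt} becomes
\[
u_0(\lam)=\log|z_2(\lam)|+\tfrac12\log|\lam|
=\max_{\pm}\log\frac{|5\sqrt\lam\pm\sqrt{9\lam+8}|}{4}.
\]
This function is continuous at $\lam_2=0$, although both roots are infinite there,
and it grows like $\frac12\log|\lam|$. On $\Gamma_0$ one square root is real and
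the other imaginary, so $2u_0=\log(\frac12-\lam)=V_0$. This is the condition in
Theorem~\ref{theorem:main}(b). The Riesz measure of $u_0$ is
\[
d\mu_0(\lam)=\frac{5\,d\lam}{2\pi(1-2\lam)\sqrt{-\lam(9\lam+8)}},
\qquad-\tfrac89<\lam<0.
\]

\end{document}
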